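# Logarithmic Confinement and Deconfinement in Hot 3-D Lattice QED

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that noncompact three-dimensional lattice quantum electrodynamics with dynamical electrons has both a confining and a deconfined phase. The fermion determinant is kept in full, and the electron mass may be any positive number in lattice units. At every coupling, fractional charges are confined by a logarithmic potential when the temperature is low enough. At weak coupling the confining phase extends at least up to $T=(1-o(1))e^2/8\pi$, the transition temperature predicted from the one-loop effective action. At fixed $e^2/T>8\pi$, the coefficient of the logarithm is asymptotic to its tree-level value for charges up to half the electron charge. For $T\ge C/\log(1/e)$ the Polyakov loops have long-range order and the $Z$ symmetry is broken. We do not prove a matching upper bound on the transition temperature.

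## 1 Introduction

Dynamical charges usually spoil the Polyakov loop [1] as a test of confinement, because pair creation neutralizes a static source. Noncompact electrodynamics is an exception. A source can carry a non-integer multiple of the electron charge, and then no finite number of pairs can neutralize it. Its Polyakov loop is an order parameter for the symmetry $Z$ of gauge transformations which wind around the Euclidean time.

Grignani, Semenoff and Sodano [2], and the same authors with Tirkkonen [3], applied this idea to parity invariant QED in 2+1 dimensions. They computed the effective action for $A_0$ at one loop and in a derivative expansion. For $m\gg T,e^2$ it reduces to the sine-Gordon model, from which they inferred a Berezinskii-Kosterlitz-Thouless (BKT) transition [4] at $T_c\simeq e^2/8\pi$. The transition was studied further in [5], and simulations with staggered fermions support it [6].

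This argument is not a proof. The fugacity which drives the transition is exponentially small in $m/T$, while the neglected terms are only suppressed by powers. These terms are nonlocal, have no definite sign and depend on the massless transverse photon. Indeed, for scalar matter it has been argued that fractional charges are screened [7].

The available theorems concern simpler systems. For the classical Coulomb gas, Fröhlich and Spencer [8] proved power-law decay of fractional charge correlations at low temperature. Marchetti and Klein [9] reached every inverse temperature above $8\pi$ at small activity, and the renormalization group has given finer results [10]. Yang [11] proved screening at high temperature. For gauge theories without matter, confinement in three dimensions [12] and deconfinement at high temperature [13] are known. We know of no earlier proof that QED with dynamical electrons has the two phases found in [2,3]. Here we give one for the lattice theory.

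We use the lattice $\mathbb Z_N\times\mathbb T$, where $\mathbb T=\mathbb Z_L^2$ and $L>N\ge4$ are even. The lattice spacing is one, so $T=1/N$, and we write
$$\beta=e^2/T .$$
The link variables $A$ are real and include the factor $e$. Expectations are
$$\langle O\rangle=\langle OW\rangle_0/\langle W\rangle_0 ,$$
where $\langle\cdot\rangle_0$ has the Maxwell weight $\exp(-\sum_pF_p^2/2e^2)$. We define it by adding a photon mass and sending that mass to zero at fixed volume. For invariant observables this amounts to Landau gauge, with the three holonomies uniformly distributed.

The matter weight is
$$W=(\det M^\dagger M)^{\nu},\qquad M^\dagger M\ge m^2>0\quad\text{for all }A. \tag{1}$$
Here $\nu$ is real, and $M$ is a gauge covariant nearest-neighbor operator with bounded coefficients and hopping phases ${\rm e}^{\pm iA}$. Three cases are of interest.

- **Staggered fermions**, as simulated in [6]. Here $M=m+D$, with $D_{z,z+\hat\mu}=-\overline{D_{z+\hat\mu,z}}=\frac12\eta_\mu(z){\rm e}^{iA_\mu(z)}$, the usual signs $\eta_\mu$, and antiperiodic boundary conditions. For $n_f$ species, $W=(\det M)^{n_f}>0$.
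- **Wilson fermions** of positive bare mass. With $\nu=1$ this is the four-component fermion of [3].
- **Charged scalars** of positive bare mass, for which $\nu<0$.

The correlator of two Polyakov loops of charges $\pm qe$, and the potential between the sources, are
$$G_q(x,y)=\big\langle {\rm e}^{iq(\phi_x-\phi_y)}\big\rangle={\rm e}^{-V_q(x,y)/T},\qquad \phi_x=\sum_\tau A_0(\tau,x).$$
Let $\|q\|$ be the distance from $q$ to the nearest integer. Constants may depend on the matter content and on the fixed parameters in each statement, but never on $e$, $N$ or $L$.

**Theorem 1.** *Take any matter of the form (1), any $\beta_*>8\pi$ and any $0<\delta<1$. There is $T_0>0$ such that, for every coupling $e$ and every $T\le\min(T_0,\,e^2/\beta_*)$,*
$$|G_q(x,y)|\le C_q\,|x-y|^{-(1-\delta)\beta_*\|q\|^2/2\pi}. \tag{2}$$

**Theorem 2.** *For staggered fermions, at all $e$ and $T$,*
$$G_q(x,y)\ge {\rm e}^{-C\beta q^2}\,|x-y|^{-\beta q^2/2\pi}. \tag{3}$$

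**Theorem 3.** *Take staggered fermions, any $q$ and any $\delta>0$. There is $C_1$ such that, if $e\le\exp(-C_1/T)$ and $L$ is a sufficiently large power of two, then $G_q(x,y)\ge1-\delta$ for all $x,y$.*

A weakly coupled theory of given mass therefore passes from one phase to the other as it is heated. Let $T_c$ be the lowest temperature at which some non-integer charge is not confined. Then
$$(1-o(1))\,\frac{e^2}{8\pi}\le T_c\le \frac{C}{\log(1/e)}\qquad(e\to0). \tag{4}$$
For fixed $\beta>8\pi$, $|q|\le\frac12$ and small $e$, the first two theorems determine the potential:
$$(1-\delta)\frac{q^2e^2}{2\pi}\log|x-y|-CT\le V_q(x,y)\le\frac{q^2e^2}{2\pi}\log|x-y|+CT. \tag{5}$$
(The tree-level exponent printed in [3] is half of the one in (3). It is the dimension of a single loop.)

In Section 2 we write the exact distribution of $\phi$ as a mixture of Gaussian fields with dilute pinned defects. In Section 3 we remove the defects scale by scale and prove Theorem 1. Section 4 uses reflection positivity to prove Theorems 2 and 3, and Section 5 discusses what remains open.

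Several ideas are borrowed. Treating isolated charges on rapidly growing scales comes from [8,9]. The random activation of interaction terms is the Edwards-Sokal coupling [14], and observing a field through Gaussian noise is the device of stochastic localization [15]. Free fields conditioned on arbitrary values modulo $2\pi$ were studied by Garban and Sepúlveda [16]. Our contribution is to combine these into an exact procedure which is insensitive to signs and to the background photon.

## 2 Effective action for the Polyakov loop

### 2.1 Local expansion of the determinant

Write $A_0(\tau,w)=\phi_w/N+a_0(\tau,w)$ with $\sum_\tau a_0=0$, and let $a=(a_0,A_1,A_2)$. The contribution of $a$ to $F_{0i}$ has zero time average, so the Maxwell action has no cross term. Given $a$, the weight of $\phi$ is therefore exactly
$$\exp\Big(-\frac1{2\beta}\|\nabla\phi\|^2\Big)\,W. \tag{6}$$
The $Z$ symmetry is the common shift of all $\phi_w$ by $2\pi$. We identify fields which differ by such shifts.

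Choose $m_1\ge\max(\sup_A\|M\|,2m)$ and put $K=1-M^\dagger M/m_1^2$. Then $0\le K\le\rho$, where $\rho=1-m^2/m_1^2<1$. For every gauge field we have the convergent expansion
$$\log W={\rm const}+\sum_{w\in\mathbb T}\sum_{k\ge1}v_{w,k},\qquad v_{w,k}=-\frac\nu k\sum_\tau{\rm tr}\,K^k(\tau,w;\tau,w). \tag{7}$$

The term $v_{w,k}$ is a sum over closed paths of at most $2k$ steps. It thus involves only the links above the square $Q_{w,k}=w+[-k,k]^2$, and it is $Z$ invariant. If $2k<N$, no path winds around the time direction, and $v_{w,k}$ is invariant under every constant shift of $\phi$.

Each derivative of $K$ with respect to $\phi$ carries a factor $1/N$. Using $\|K\|\le\rho$ for the undifferentiated factors, we obtain
$$|v_{w,k}|\le CN\rho^k,\qquad \big|\partial_t^2v_{w,k}(\phi+t\chi)\big|\le\frac CN\,k\rho^k\max_{Q_{w,k}}|\chi|^2 , \tag{8}$$
uniformly in $a$ and $\phi$. At low temperature, then, the winding terms are small and the other terms are almost linear in $\nabla\phi$.

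### 2.2 A mixture of Gaussian fields

Fix $\kappa$ with $1/\beta_*<\kappa<1/8\pi$. Let $P$ be a set of bonds of $\mathbb T$ and $S$ a set of sites. We call $\phi$ a *pinned Gaussian field of type $(P,S)$* if it has the weight
$$\exp\Big(-\frac\kappa2\|\nabla\phi\|^2+(g,\nabla\phi)\Big) \tag{9}$$
restricted to prescribed values of $\nabla_b\phi$ for $b\in P$, and of $\phi_w$ modulo $2\pi$ for $w\in S$. The allowed fields form a coset of a closed subgroup, and the reference measure is its Haar measure. The source $g$ and the prescribed values are arbitrary, and none of our estimates depends on them.

To *pin* more bonds or sites means to condition on their values. This gives another pinned Gaussian field. It also removes from the weight any extra factor which depends only on those values.

Introduce independent centered Gaussian variables $\xi_b$ of variance $s^2$, and set $h=\nabla\phi+\xi$. For $2k<N$, choose shortest paths from $w$ to the sites of $Q_{w,k}$. Let $\Pi h$ be the field obtained by summing $h$ along them, so that $v_{w,k}(\phi)=v_{w,k}(\Pi\nabla\phi)$. Let $\lambda_{w,k}$ be the first-order Taylor polynomial of $v_{w,k}$ about $\Pi h$. For given $a$ and $h$ it is affine in $\nabla\phi$, and (8) gives
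$$|v_{w,k}-\lambda_{w,k}|\le\varepsilon_{w,k}\equiv\frac CN\,k^2\rho^k\sum_{b\subset Q_{w,k}}\xi_b^2 .$$
For $2k\ge N$ the same inequality holds with $\lambda_{w,k}=0$ and $\varepsilon_{w,k}\equiv CN\rho^k$. In both cases
$$r_{w,k}\equiv v_{w,k}-\lambda_{w,k}+\varepsilon_{w,k}\in[0,2\varepsilon_{w,k}].$$

Take independent uniform variables $U_{w,k}\in[0,1]$, and declare $Q_{w,k}$ a *defect* if $U_{w,k}\le1-{\rm e}^{-r_{w,k}}$. Given $a$, $h$ and the set of defects, the weight of $\phi$ is
$$\exp\Big(-\frac{\|\nabla\phi\|^2}{2\beta}-\frac{\|h-\nabla\phi\|^2}{2s^2}+\sum_{w,k}(\lambda_{w,k}-\varepsilon_{w,k})\Big)\prod_{\rm defects}\big({\rm e}^{r_{w,k}}-1\big). \tag{10}$$

By lattice symmetry, $\sum\varepsilon_{w,k}={\rm const}+\frac{c_1}{2N}\|h-\nabla\phi\|^2$ with $0\le c_1\le C$. Since $\beta\ge\beta_*$, for large $N$ we can choose $s$ so that
$$\frac1\beta+\frac1{s^2}+\frac{c_1}N=\kappa,\qquad s^2\le\frac{2}{\kappa-1/\beta_*}.$$
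The exponential in (10) then has the form (9).

Now pin all bonds and sites in the defects, together with the sites $x$ and $y$. The product in (10) becomes a constant, and $\phi$ is a pinned Gaussian field. We call its type $(P_0,S_0)$.

Finally, call $Q_{w,k}$ a *candidate* if $U_{w,k}\le2\varepsilon_{w,k}$. Every defect is a candidate. Being a candidate depends only on independent variables located in the square, namely $U_{w,k}$ and the $\xi_b$. Taking the mean of $\varepsilon_{w,k}$ gives
$$\Pr(Q_{w,k}\text{ is a candidate})\le\epsilon\,\rho^{k/2},\qquad\epsilon=C/N. \tag{11}$$
Thus $\epsilon$ is as small as we wish at low temperature, whatever the coupling. Nothing else about the determinant is needed for Theorem 1.

## 3 Multiscale analysis of the confining phase

### 3.1 Two exact operations

Let $\phi$ have type $(P,S)$. Let $u$ be a non-constant function which is constant along every bond of $P$ and takes only the values 0 and 1 on $S$. Suppose that the set $S^1$ of sites of $S$ with $u=1$ is nonempty, and that its sites are joined to one another by paths in $P$.

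On the line $\phi+tu$, the weight (9) is proportional to $\exp(-(t-t_*)^2/2\sigma^2)$, where
$$\sigma^{-2}=\kappa\|\nabla u\|^2,\qquad t_*=\sigma^2(g-\kappa\nabla\phi,\nabla u).$$
The constraints allow only $t\in2\pi\mathbb Z$. If $S^1$ is removed from $S$, the allowed fields are exactly the union of these lines, with all real $t$.

By Poisson summation, the sum over $t\in2\pi\mathbb Z$ differs from the integral over $t$ by a constant times
$$\vartheta(t_*)=\sum_n{\rm e}^{-\sigma^2n^2/2+int_*}.$$
Note that $t_*$ involves $\nabla\phi$ only on the bonds where $\nabla u\neq0$. We assume that $\sigma$ is large.

**Release.** Declare success with probability $\min\vartheta/\vartheta(t_*)$. On success, replace $\phi$ by $\phi+tu$, where $t$ is Gaussian with mean $t_*$ and variance $\sigma^2$.

The success probability cancels the factor $\vartheta$ in the weight of each line. Given success, the new field is therefore a pinned Gaussian field of type $(P,S\setminus S^1)$. Given failure, the weight acquires a factor depending only on $t_*$, which is removed by pinning the bonds where $\nabla u\ne0$. For every $\phi$,
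$$\Pr(\text{failure})\le\max\vartheta-\min\vartheta\le5{\rm e}^{-\sigma^2/2}. \tag{12}$$

**Averaging.** Let $O={\rm e}^{iq(\phi_x-\phi_y)}$, and suppose that $u(x)=1$ and $u(y)=0$. The conditional mean of $O$ on the line through $\phi$ is $\Theta_q(t_*)\,O(\phi)$, where
$$\Theta_q(t)=\frac1{\vartheta(t)}\sum_n{\rm e}^{-\sigma^2(n+q)^2/2+i(n+q)t},\qquad|\Theta_q|\le3{\rm e}^{-\sigma^2\|q\|^2/2}. \tag{13}$$
We may thus insert $\Theta_q(t_*)$ without changing the mean of $O$. After pinning the bonds where $\nabla u\ne0$, this factor is a known constant. The same holds with $x,y$ exchanged and $q$ replaced by $-q$.

### 3.2 Scales and test functions

Choose $\beta_1$ with $8\pi<\beta_1<1/\kappa$, and then $\gamma$ with $0<\gamma<\beta_1/4\pi-2$. Choose $\alpha>0$ so small that
$$\alpha(4+\gamma)<\gamma,\qquad\alpha(2+\beta_1/8\pi)<\gamma. \tag{14}$$
The scales are $\ell_{j+1}=R_j\ell_j$ with $R_j=\ell_j^\alpha$. We take $\ell_0$ large, and after that $\epsilon$ small.

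Let $J$ be the largest index with $\ell_J<|x-y|/10$. We may assume $J\ge1$, since bounded distances are covered by the constant in (2). We write $B(w,r)$ for a Euclidean disc.

At stage $j$ the field will have type $(P_j,S_j)$, with $x,y\in S_j$, and the following will hold.

> **(N)** Every bond of $P_j$ either has both ends in $S_j$, or lies in a *neutral disc* $B(c,30\ell_i)$ with $i<j$. The centers of the neutral discs of level $i$ are more than $4\ell_{i+1}$ apart.

Property (N) holds for $j=0$ with no neutral discs.

Given a site $w$, we need a function $u$ which equals 1 on $B(w,30\ell_j)$, vanishes outside $B(w,\ell_{j+1}-1)$, and is constant on every neutral disc. We construct one with
$$\|\nabla u\|^2\le\frac{2\pi(1+o(1))}{\log R_j}, \tag{15}$$
where $o(1)\to0$ as $\ell_0\to\infty$, uniformly in $j$.

Define a map $\Psi_i$ of the continuous torus as follows. Around each center $c$ of level $i$, it collapses $B(c,60\ell_i)$ to $c$. It stretches the rest of $B(c,\ell_{i+1})$ linearly in the radius to fill that disc. Elsewhere it is the identity. It moves points by at most $60\ell_i$, and its Lipschitz constant is at most $(1-60/R_i)^{-1}$.

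The composition $\Psi=\Psi_{j-1}\circ\dots\circ\Psi_0$ therefore has Lipschitz constant $1+o(1)$ and moves points by at most $\ell_j$. It is constant on each $B(c,30\ell_i+2)$, because the maps preceding $\Psi_i$ move points by at most $\ell_i$.

Let $f$ equal 1 within distance $60\ell_j$ of $w$, vanish beyond $\ell_{j+1}/2$, and be linear in the logarithm of the distance in between. Then
$$\int|\nabla(f\circ\Psi)|^2\le\frac{2\pi(1+o(1))}{\log^2(R_j/120)}\int_{59\ell_j}^{\ell_{j+1}}\frac{r\,dr}{(r-\ell_j)^2}=\frac{2\pi(1+o(1))}{\log R_j}.$$
Take $u(z)$ to be the average of $f\circ\Psi$ over $z+[0,1]^2$. It has the required values. By Jensen's inequality its lattice energy is at most the integral above, which proves (15).

Since $\beta_1<1/\kappa$, for large $\ell_0$ the bounds (12) and (13) become
$$\Pr(\text{failure})\le\pi_j\equiv R_j^{-\beta_1/4\pi},\qquad|\Theta_q|\le3R_j^{-\Delta},\qquad\Delta\equiv\frac{\beta_1\|q\|^2}{4\pi}. \tag{16}$$

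### 3.3 The induction step

Call $w\in S_j$ *isolated* if
$$S_j\cap B(w,4\ell_{j+1})\subset B(w,30\ell_j),$$
and call the set on the left its *cluster*. Choose a maximal family of isolated sites at mutual distances greater than $4\ell_{j+1}$, subject to two rules. The family contains each of $x,y$ that is isolated, and its other members are farther than $4\ell_{j+1}$ from both.

Treat the members $w$ one at a time. First pin the bonds of $B(w,30\ell_j)$. By (N) and isolation, the function $u$ of Section 3.2 then satisfies the assumptions of Section 3.1, with $S^1$ the cluster of $w$. Continue as follows.

- If $w$ is $x$ or $y$, apply averaging. Then pin all bonds and sites of $B(w,\ell_{j+1})$.
- Otherwise attempt a release. On success the cluster leaves $S$, and $B(w,30\ell_j)$ becomes a neutral disc. On failure, pin all bonds and sites of $B(w,\ell_{j+1})$.

These operations act in widely separated discs and do not interfere. They define $(P_{j+1},S_{j+1})$ and preserve (N). A release never changes $\phi_x$ or $\phi_y$. Hence, after the stages $j=0,\dots,J-1$,
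$$G_q(x,y)=\mathbb E\,[Z\,O],\qquad |G_q(x,y)|\le\mathbb E|Z|, \tag{17}$$
where $Z$ is the product of the factors $\Theta_{\pm q}$ collected by averaging.

It remains to specify the randomness used in a release. For each $j$, partition $\mathbb T$ into rectangular cells with sides comparable to $\ell_j$ and diameter at most $\ell_j$. Place a new independent uniform variable $U'_{j,c}$ in each cell $c$. A release at $w$ uses the variable of its own cell $c(w)$, and can fail only if $U'_{j,c(w)}\le\pi_j$. No variable is used twice.

### 3.4 Pinned sites become rare

We compare $S_j$ with sets which depend only on the independent variables $\xi,U,U'$.

Let $X_j$ consist of $x$, $y$ and all candidates with $k>\ell_j$. Let $\mathcal D_0$ be the union of the candidates with $k\le\ell_0$. Put $z\in\mathcal D_{j+1}$ if $B(z,6\ell_{j+1})$ contains one of the following:

(a) two points of $\mathcal D_j$ more than $30\ell_j$ apart;

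(b) a point $w\in\mathcal D_j$ with $U'_{j,c(w)}\le\pi_j$;

(c) a point of a candidate with $\ell_j<k\le\ell_{j+1}$.

We claim that
$$S_j\subset\mathcal D_j\cup\{z:{\rm dist}(z,X_j)\le6\ell_j\}. \tag{18}$$
This is clear for $j=0$. Assume it for $j$, and let $z\in S_{j+1}$.

If ${\rm dist}(z,X_j)\le6\ell_{j+1}$, then either (c) holds or $z$ is that close to $X_{j+1}$. Otherwise the hypothesis shows that $S_j\cap B(z,5\ell_{j+1})\subset\mathcal D_j$, and there are two possibilities. If $z$ lies in the disc of a failed release, then (b) holds. If not, $z$ is a site of $S_j$ which belongs to no treated cluster. By maximality it is not isolated, so (a) holds. This proves (18).

By induction, the event $z\in\mathcal D_j$ depends only on variables located within $9\ell_j$ of $z$. Indeed, (a) and (b) reach a distance $6\ell_{j+1}+9\ell_j$, and (c) reaches $9\ell_{j+1}$.

Let $p_j$ be the largest probability that a given cell of level $j$ meets $\mathcal D_j$. The two cells in (a) are more than $28\ell_j$ apart, so the corresponding events are independent. In (b), the variable $U'_{j,c}$ is independent of $\mathcal D_j$. Counting cells and using (11), we find
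$$p_0\le C\ell_0^2\epsilon,\qquad p_{j+1}\le C\big(R_j^4p_j^2+R_j^{2-\beta_1/4\pi}p_j+\ell_{j+1}^2\rho^{\ell_j/2}\big). \tag{19}$$
The middle term is the Kosterlitz-Thouless balance between entropy and energy. It is the reason for requiring $\beta_1>8\pi$.

Suppose that $p_j\le\ell_j^{-\gamma}$. By (14) and the choice of $\gamma$, each term on the right of the recursion is at most $\frac13\ell_{j+1}^{-\gamma}$ when $\ell_0$ is large. For small $\epsilon$ the bound also holds at $j=0$. Therefore
$$p_j\le\ell_j^{-\gamma}\quad\text{for all }j\le J. \tag{20}$$
The required smallness of $\epsilon=C/N$ fixes $T_0$.

### 3.5 Decay of the correlator

For $z=x,y$ and $j<J$, let $E_j^z$ be the event that $\mathcal D_j$ meets the annulus $30\ell_j<|w-z|\le4\ell_{j+1}$. Let $H_j$ be the event that a candidate with $k>\ell_j$ comes within $5\ell_{j+1}$ of $x$ or $y$. By (20) and (11),
$$\Pr(E_j^z)\le C\ell_j^{2\alpha-\gamma},\qquad\Pr(H_j)\le C\ell_{j+1}^2\rho^{\ell_j/2}.$$

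If neither event occurs, (18) shows that $z$ is isolated at stage $j$. It then contributes a factor of modulus at most $3R_j^{-\Delta}$ to $Z$. Thus
$$|Z|\le9^J(\ell_J/\ell_0)^{-2\Delta}\,Y_1Y_2,\qquad Y_1=\prod_jR_j^{2\Delta\mathbf 1(H_j)},\quad Y_2=\prod_{j,z}R_j^{\Delta\mathbf 1(E_j^z)}.$$

Considering the largest $j$ for which $H_j$ occurs gives
$$\mathbb EY_1^2\le1+\sum_j\Pr(H_j)\,\ell_{j+1}^{4\Delta}\le C.$$
The event $E_j^z$ depends only on variables in the annulus $21\ell_j<|w-z|\le5\ell_{j+1}$. These annuli are disjoint, so the events are independent. Since $\Delta\le\beta_1/16\pi$, condition (14) gives
$$\mathbb EY_2^2\le\prod_j\big(1+C\ell_j^{2\alpha\Delta+2\alpha-\gamma}\big)^2\le C.$$

Finally, $\ell_J\ge(|x-y|/10)^{1/(1+\alpha)}$, and $9^J$ is at most a power of $\log|x-y|$. By (17) and the Schwarz inequality,
$$|G_q(x,y)|\le C(\log|x-y|)^C\,|x-y|^{-\beta_1\|q\|^2/(2\pi(1+\alpha))}.$$
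We may take $1/\kappa$ and $\beta_1$ as close to $\beta_*$, and $\alpha$ as small, as we wish. For $\|q\|>0$ the logarithm is absorbed into $\delta$, and for integer $q$ the bound (2) is trivial. This proves Theorem 1.

## 4 Reflection positivity and the deconfined phase

### 4.1 Reflection positivity

From now on the fermions are staggered. Their reflection positivity is familiar for compact gauge groups [17]. We check it for the noncompact theory, keeping the photon mass until the end.

Let the reflection $z_\mu\to1-z_\mu$ exchange the two halves of the lattice, and let $A^r$ be the reflected field. Write each link which crosses one of the two reflection planes as the difference of two independent variables, one attached to each end. Give these variables Gaussian weights which reproduce the photon mass term. Then gauge them into their own halves.

The crossing links now vanish. Each crossing plaquette contributes $\exp(-(A_b-A^r_b)^2/2e^2)$, which is a positive definite kernel between the halves.

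Changing the signs of the fermion fields, we arrange that $\eta_\mu=1$, that the other $\eta$'s are odd under the reflection, and that the antiperiodic sign in direction $\mu$ lies on the second plane. With the two halves ordered by reflection,
$$M=\begin{pmatrix}X(A)&-\frac12\Pi_\partial\\ \frac12\Pi_\partial&X(A^r)^\dagger\end{pmatrix}.$$
Here $X$ is the fermion matrix of one half, and $\Pi_\partial$ projects on its two boundary layers. Put $Y=\frac12\Pi_\partial X^{-1}\Pi_\partial$. The Schur complement and the Cauchy-Binet formula give
$$\det M=\det X(A)\,\overline{\det X(A^r)}\sum_{|I|=|I'|}\det Y(A)_{II'}\,\overline{\det Y(A^r)_{II'}}. \tag{21}$$
This kernel is also positive definite, and so is any positive integer power of it. The measure is therefore reflection positive in all three directions.

We use the chessboard estimate [18] in the following form. Let $f(c_1,\dots,c_n)$, with $n$ even, be cyclically invariant and given by a positive definite kernel between the two reflected halves of its arguments. If each $c_i$ is reflection symmetric, then
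$$|f(c_1,\dots,c_n)|\le\prod_if(c_i,\dots,c_i)^{1/n}.$$
The estimate can be iterated over several directions. Translation invariance holds here because a unit shift changes the staggered signs only by a gauge transformation.

### 4.2 Lower bound on the correlator

Let $\omega_1,\dots,\omega_N$ be real functions on $\mathbb T$. Define $\mathcal Z(\omega_1,\dots,\omega_N)$ as $\langle W\rangle_0$, with the replacement
$$A_0(\tau,w)\to A_0(\tau,w)+\tfrac i2\big(\omega_\tau(w)+\omega_{\tau+1}(w)\big)$$
made inside $W$. This inserts real chemical potentials.

On the crossing links of a time reflection, their effect is absorbed by real diagonal similarity transformations of the two halves. The blocks of $M$ become $X(A,\omega)$ and $X(A^r,\omega^r)^\dagger$. Formula (21) remains valid, since it is a polynomial identity in the entries. The chessboard estimate then gives
$$\langle W\rangle_0=\mathcal Z(\omega,-\omega,\dots,\omega,-\omega)\le\mathcal Z(\omega,\dots,\omega)^{1/2}\,\mathcal Z(-\omega,\dots,-\omega)^{1/2}.$$
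The last two factors are equal by charge conjugation. Hence $\mathcal Z(\omega,\dots,\omega)\ge\langle W\rangle_0$.

Let $\varrho=q(\delta_x-\delta_y)$, and let $\mathcal G$ be the inverse of the positive Laplacian of $\mathbb T$ on neutral functions. Since $W$ is a trigonometric polynomial, we may shift the Gaussian field $\phi$ by $i\beta\mathcal G\varrho$. With $\omega=\beta\mathcal G\varrho/N$, this gives
$$G_q(x,y)={\rm e}^{-\beta(\varrho,\mathcal G\varrho)/2}\,\frac{\mathcal Z(\omega,\dots,\omega)}{\langle W\rangle_0}\ge{\rm e}^{-\beta(\varrho,\mathcal G\varrho)/2}.$$
The standard bound $(\varrho,\mathcal G\varrho)\le q^2(\pi^{-1}\log|x-y|+C)$ proves Theorem 2.

### 4.3 Breaking of the $Z$ symmetry

We first compare $W$ with its value in a flat background. Let $2k<L$, and let $A'$ be the field with $A'_0=\phi_w/N$ and $A'_i=0$. The difference $A-A'$ has zero circulation along the time line at $w$.

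In the cylinder above $Q_{w,k}$, gauge this difference to zero on that line and on a spanning tree of each time slice. Every remaining link is then bounded by the sum of $|F_p|$ over the cylinder. So $v_{w,k}(A)-v_{w,k}(A')$ is at most $CN\rho^k$ times that sum in absolute value.

Summing over $w$ and $k$, and using (8) for $2k\ge L$, we get
$$\Big|\log W+\sum_w\mathcal V(\phi_w)-{\rm const}\Big|\le CN\Phi+CNL^2\rho^{L/2},\qquad\Phi=\sum_p|F_p|. \tag{22}$$
Here $\mathcal V$ is the free fermion potential, the lattice version of the one in [3]. The product over the frequencies $((2n+1)\pi+\theta)/N$ gives
$$\mathcal V(\theta)=n_f\int\frac{d^2p}{(2\pi)^2}\log\frac{\cosh NE_p+1}{\cosh NE_p+\cos\theta},\qquad\sinh^2E_p=m^2+\sin^2p_1+\sin^2p_2 .$$
In particular,
$${\rm e}^{-CN}(1-\cos\theta)\le\mathcal V(\theta)\le C(1-\cos\theta).$$

Fix a small angle $\theta_0$ and a large number $\Lambda$. Let $z_0$ be the smaller of 1 and the minimum of $\mathcal V$ at distance at least $\theta_0/2$ from $2\pi\mathbb Z$. Let $\ell$ be the least power of two with $z_0\ell^2\ge\Lambda$, so that $\ell\le{\rm e}^{CN}$.

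Call an $\ell\times\ell$ block $\mathcal B$ *good* if there is one integer $n$ with $|\phi_w-2\pi n|\le\theta_0$ for all $w\in\mathcal B$. Otherwise call it *bad*. In a bad block, either $\phi$ oscillates by more than $\theta_0/2$, or every site is at distance at least $\theta_0/2$ from $2\pi\mathbb Z$. The oscillation is at most $\Phi_{\mathcal B}$, the sum of $|F_p|$ above the block. In either case,
$$\mathbf 1(\mathcal B\text{ bad})\,{\rm e}^{-\sum_{\mathcal B}\mathcal V}\le{\rm e}^{-\Lambda+2\Lambda\Phi_{\mathcal B}/\theta_0}. \tag{23}$$

We need two Gaussian estimates. Under $\langle\cdot\rangle_0$, the covariance of $F$ is at most $e^2$ times the identity. Using $|F|\le e/2+F^2/2e$, we have
$$\langle{\rm e}^{t\Phi}\rangle_0\le{\rm e}^{CteNL^2}\qquad(0\le te\le\tfrac12). \tag{24}$$
Next, restrict the constant mode of $\phi$ to $[-e,e]$ and use $\mathcal V(\theta)\le C\theta^2$. Let $\hat p^2$ denote the Laplacian eigenvalues. Since $\log(1+t)\le\sqrt t$, for $e\le1$ we obtain
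$$\big\langle{\rm e}^{-\frac12\sum\mathcal V}\big\rangle_0\ge\frac e\pi\,{\rm e}^{-Ce^2L^2}\prod_{p\ne0}\big(1+C\beta/\hat p^2\big)^{-1/2}\ge\frac e\pi\,{\rm e}^{-C\sqrt\beta L^2}. \tag{25}$$

Tile $\mathbb T$ by blocks, and let $\zeta^{L^2/\ell^2}$ be the probability that all of them are bad. We bound the numerator of this probability by (22), (23) and (24). For the denominator we use (22), (24), (25) and the Schwarz inequality
$$\big\langle{\rm e}^{-\sum\mathcal V-CN\Phi}\big\rangle_0\ge\big\langle{\rm e}^{-\frac12\sum\mathcal V}\big\rangle_0^2\big/\big\langle{\rm e}^{CN\Phi}\big\rangle_0 .$$
The result is
$$\log\zeta\le-\Lambda+C\ell^2N^2e+o(1)\qquad(L\to\infty).$$
If $e\le{\rm e}^{-C_1N}$ with $C_1$ large enough, then $\zeta\le{\rm e}^{-\Lambda/2}$ for large $L$. By the chessboard estimate, any $n$ given blocks of one tiling are all bad with probability at most $\zeta^n$.

Now consider all blocks with corners on the lattice of spacing $\ell/2$. They form four tilings, so any $n$ of them are all bad with probability at most $\zeta^{n/4}$. Neighboring blocks overlap, and if both are good they have the same integer.

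If $|\phi_x-\phi_y|>2\theta_0$, no path of good blocks joins $x$ to $y$. There is then a set of bad blocks, connected through sides or corners, which contains or surrounds one of the two points, or winds around the torus. If it has $n$ elements, it comes within $Cn$ block spacings of $x$ or $y$. There are at most $Cn^2C^n$ such sets, with $C$ an absolute constant. Therefore
$$\Pr(|\phi_x-\phi_y|>2\theta_0)\le\sum_{n\ge1}Cn^2C^n{\rm e}^{-\Lambda n/8}.$$
Taking $\theta_0$ small and $\Lambda$ large makes $G_q=\langle\cos q(\phi_x-\phi_y)\rangle$ at least $1-\delta$. This proves Theorem 3.

## 5 Discussion

The two phases proposed in [2,3] exist in the full lattice gauge theory. Their existence does not rest on the one-loop approximation, the derivative expansion or the neglect of the transverse photon. Confinement holds at low temperature for every value of $e^2/m$, including strong coupling, where the loop expansion does not apply. At weak coupling it holds throughout the predicted range of temperatures, with the Coulomb coefficient given in (5).

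Theorem 1 uses only the gap and locality of the matter operator. It applies equally to scalars of positive bare mass, and so excludes the screening suggested in [7] for that lattice theory at low positive temperature. The bound depends on $q$ through $\|q\|$, as one expects when the integer part of a source can be neutralized by bound electrons.

Three limitations should be stated. First, the upper bound in (4) is far from $e^2/8\pi$, and we have not shown that deconfinement sets in at that temperature. Above it the middle term of (19) grows, which agrees with the BKT picture but proves nothing. Second, we have not determined the critical behavior at the transition. Third, the lattice spacing is fixed. Our $T_0$ is not uniform as $m\to0$ in lattice units, so the results do not cover the continuum limit or massless electrons.
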